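\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rigid local systems with a regular local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

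\begin{abstract}
In this paper we extend Simpson's list of rigid local systems from $\SL_n$ to all
simple complex algebraic groups $G$. We determine every tuple of conjugacy classes
that occurs, together with a regular class, as the local monodromy of an irreducible
rigid $G$-local system on the punctured projective line. Outside type $A$ there are
five infinite families and finitely many sporadic cases. The list contains the
symplectic and odd orthogonal hypergeometric equations and the rigid triples used in
inverse Galois theory for $G_2$, $F_4$ and $E_8$. It also shows that no such local
system exists in type $D_n$ for odd $n\geq 7$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rigid $G$-local systems}
Throughout, $G$ is a connected simple algebraic group over $\BC$, of rank $r$ and with
Lie algebra $\Fg$. A $G$-local system on the projective line with $k+1$ punctures is a
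tuple $(x_0,\dots,x_k)$ in $G$ with $x_0\cdots x_k=1$, taken up to conjugation. Its
\emph{local monodromies} are the conjugacy classes $\CC_i$ of the $x_i$. A tuple of
elements of $G$ is \emph{irreducible} if no proper parabolic subgroup contains all its
entries. An irreducible local system is \emph{rigid} if it has no deformation with the
same local monodromies. Its deformation space is smooth of dimension
$\sum\dim\CC_i-2\dim G$, so rigidity is the same as cohomological rigidity, and it means
\begin{equation}\label{rigid}
\sum_{i=0}^k\dim \CC_i=2\dim G.
\end{equation}

For $\SL_n$, rigid local systems are described by Katz's algorithm \cite{Ka}. The more
general existence question, known as the Deligne--Simpson problem, has also been solved
\cite{CH,Sh}. For other groups a reduction of Katz's kind fails in general (see
\cite{BR}), and the extension of the theory to reductive groups is an open problem (see
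the further directions in \cite{H}).

\subsection{Simpson tuples}
The first classification for $\SL_n$ is due to Simpson \cite{S}, who assumed that one
local monodromy has distinct, generic eigenvalues. We consider the same question for
$G$, and we only ask that one local monodromy be \emph{regular}, i.e.\ that its
centralizer have dimension $r$. This includes maximally unipotent monodromy. Central
local monodromies can be absorbed into the regular one, so we discard them.

\begin{defn}
A tuple $(\CC_1,\dots,\CC_k)$ of noncentral conjugacy classes of $G$ is a
\emph{Simpson tuple} if there is an irreducible rigid $G$-local system with local
monodromies $\CC_0,\CC_1,\dots,\CC_k$ for some regular class $\CC_0$.
\end{defn}

By Lemma \ref{basic} below, any sufficiently general regular semisimple class can then
be taken as $\CC_0$. Simpson's classification therefore reads as follows.

\begin{thm}[Simpson \cite{S}]\label{simpson}
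Noncentral semisimple classes of $\SL_n$ form a Simpson tuple if and only if $k=2$ and
their eigenvalue multiplicities are one of
\[
\big((n-1,1),(1^n)\big),\quad \big((m,m),(m,m-1,1)\big),\quad
\big((m+1,m),(m,m,1)\big),\quad \big((4,2),(2,2,2)\big).
\]
\end{thm}

These are the hypergeometric, even, odd and extra cases.

\subsection{Statement of main results}
We state the answer in terms of Lusztig's strata \cite{L}. These form a finite partition
of $G$, each part being a union of conjugacy classes of one dimension. In $\SL_n$ each
stratum contains the semisimple classes with given eigenvalue multiplicities. The strata
of the other classical groups are labelled by the symbols of Section \ref{sec symbols}.

\begin{thm}\label{main}
A tuple of noncentral conjugacy classes of $G$ is a Simpson tuple if and only if, up to
order, its tuple of strata is in the following list.
\begin{enumerate}
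\item Type $A$: the pairs of Theorem \ref{simpson}.
\item Types $B_n$ and $C_n$, $n\geq2$: families 1--4 of Table \ref{families}, the triple
$(\sD_2,\sD_2,\sB_1^2)$ for $n=2$, and the eleven pairs of Table \ref{table C}, which
have $3\le n\le 6$.
\item Type $D_n$, $n\geq4$: family 5 of Table \ref{families}, and the images under graph
automorphisms of the seven pairs of Table \ref{table D}, which have $4\le n\le6$.
\item Exceptional types: the twelve pairs of Table \ref{table E}.
\end{enumerate}
\end{thm}

\begin{cor}\label{main cor}
Consider irreducible rigid $G$-local systems with a regular local monodromy.
\begin{enumerate}
\item They exist if and only if $G$ is not of type $D_n$ with $n\geq 7$ odd.
\item They have at most four noncentral local monodromies. Four occur exactly for the
groups of type $B_n$ or $C_n$ with $n$ even.
\item For $G=E_8$, each of the two other local monodromies is either the class of
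involutions with centralizer of type $D_8$ or the unipotent class $4A_1$. All these
combinations occur.
\end{enumerate}
\end{cor}

\begin{rmk}
Like Simpson's list, Theorem \ref{main} classifies local monodromy data. We do not
determine which special regular classes $\CC_0$ can complete a given Simpson tuple, nor
the number of local systems for a given $\CC_0$, nor their monodromy groups.
\end{rmk}

\subsection{Known rigid local systems and earlier work}
Several entries of the list are familiar.
\begin{itemize}
\item Family 1 contains the hypergeometric equations with monodromy in $\Sp_{2n}$ or
$\SO_{2n+1}$ \cite{BH}. The even orthogonal hypergeometric equations do not appear,
since their reflection lies outside $\SO_{2n}$.
\item Bogner and Reiter \cite{BR} classified the rigid tuples in $\Sp_4$ that act
irreducibly on $\BC^4$.
\item Dettweiler and Reiter \cite{DR1,DR2} classified the local systems with dense
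monodromy in $G_2$ that are rigid in $\GL_7$ or in $\mathrm O_7$.
\item If $-1$ belongs to the Weyl group, the list contains the pair in which both strata
are that of the Chevalley involution. The triples studied by Yun \cite{Y},
Guralnick--Malle \cite{GM} and Guralnick--L\"ubeck--Yu \cite{GLY} are of this type.
\end{itemize}
We know of no earlier classification for an infinite series of groups other than
$\SL_n$, or for $F_4$, $E_6$, $E_7$, $E_8$. Magyar, Weyman and Zelevinsky \cite{MWZ}
related Simpson's list to multiple flag varieties of finite type. In the same way, our
pairs of semisimple classes with Levi centralizers can be compared with Stembridge's list
of spherical double flag varieties \cite{St}. Most of our entries are not of that form.

The proof borrows several ideas. Schubert calculus was applied to products of conjugacy
classes of compact groups in \cite{TW}, among other places. Dimensions of fixed loci are
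the main tool of Burness, Gerhardt and Guralnick \cite{BGG} for topological generation.
The description of multiplicity-free Hamiltonian spaces by Poisson commutativity goes
back to Guillemin and Sternberg \cite{GS}. Our way of combining a rank inequality with
the dimension equation follows Simpson's argument in type $A$.

\subsection{Organization of the paper}
Section 2 sets up the tools. Sections 3, 4 and 5 treat types $B$ and $C$, type $D$, and
the exceptional types. Section 6 collects the results.

\section{The strategy}

\subsection{Notation and strata}
Let $W$ be the Weyl group, $N$ the number of positive roots, and $\CB$ the flag variety.
For $x\in G$, the variety $\CB_x$ of Borel subgroups containing $x$ has pure dimension
$d(x)$, and the class of $x$ has dimension $2N-2d(x)$. Let
$E(x)\subset H_{2d(x)}(\CB,\BR)$ be the span of the classes of the components of $\CB_x$.
We use the following results of Lusztig \cite[2.1--2.4]{L}.
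\begin{itemize}
\item $E(x)$ is an irreducible $W$-module. It first occurs in the symmetric algebra of
the reflection representation in degree $d(x)$, and it occurs there once.
\item $E(x)$ is obtained by truncated induction from the Springer representation of the
unipotent part of $x$, taken in the connected centralizer of the semisimple part.
\item The set of modules $E(x)$ depends only on the Coxeter group $W$.
\end{itemize}
The \emph{strata} are the fibers of $x\mapsto E(x)$. The \emph{dimension} of a stratum
will mean the common dimension of its classes. For dimensions, closures and Bala--Carter
labels of unipotent classes we refer to \cite[Chapter 13]{C}.

\subsection{Irreducible tuples}
By Richardson \cite{R}, an irreducible tuple in $G$ has a closed orbit and a finite
stabilizer. The same holds for a tuple in $\Fg$ that lies in no proper parabolic
subalgebra. Since flag varieties are complete, irreducibility is an open condition.

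\begin{lem}\label{basic}
Noncentral classes $\CC_1,\dots,\CC_k$ form a Simpson tuple if and only if
$\CC_1\times\dots\times\CC_k$ contains an irreducible tuple and
\begin{equation}\label{dim}
\sum_{i=1}^k\dim\CC_i=\dim G+r .
\end{equation}
In that case $\CC_0$ can be any sufficiently general regular semisimple class.
\end{lem}

\begin{proof}
For regular $\CC_0$, equation \eqref{rigid} is \eqref{dim}, so the conditions are
necessary. The image of the differential of $(x_i)\mapsto x_1\cdots x_k$ is the orthogonal
complement of the Lie algebra of the stabilizer of $(x_i)$. Hence the product map is
dominant on the irreducible locus whenever that locus is nonempty.
\end{proof}

For a maximal parabolic subgroup $P$, let $\pi:\CB\to G/P$ be the projection. The fixed
locus of $x$ on $G/P$ is $\pi(\CB_x)$. We write $f_P(x)$ for its dimension.

\begin{prop}\label{invariance}
Being a Simpson tuple depends only on the Coxeter group $W$ and on the $W$-modules
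$E(x_i)$, $x_i\in\CC_i$.
\end{prop}

\begin{proof}
This is clear for \eqref{dim}. Fix $P$, and let $\Delta_P\subset\CB^k$ be the preimage of
the small diagonal of $(G/P)^k$. The tuple $(g_ix_ig_i^{-1})$ lies in a conjugate of $P$
if and only if $\Delta_P$ meets $\prod g_i\CB_{x_i}$. This is a closed condition on
$(g_i)\in G^k$. By Kleiman's theorem \cite{Kl}, and because a nonzero effective cycle has
a nonzero class, it holds for all $(g_i)$ if and only if
\[
[\Delta_P]\cdot\big([Z_1]\times\dots\times[Z_k]\big)\neq0
\]
for some components $Z_i$ of $\CB_{x_i}$. There are finitely many $P$ up to conjugacy. So
an irreducible tuple exists if and only if $[\Delta_P]$ annihilates
$E(x_1)\otimes\dots\otimes E(x_k)$ for every $P$.

The ring $H^*(\CB,\BR)$ is the coinvariant algebra of $W$, and $H^*(G/P,\BR)$ is its
subring of invariants under the Weyl group of $P$. Poincar\'e duality in this subring
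determines $[\Delta_P]$ up to a scalar. Finally, the subspace $E(x_i)$ is determined by its
isomorphism class, by multiplicity one.
\end{proof}

Thus we may replace each class by any class in its stratum. Types $B_n$ and $C_n$ have the
same answer, and the answer is stable under all automorphisms of the Coxeter diagram. In
particular, Theorem \ref{main}(1) follows from Theorem \ref{simpson}.

We identify $z\in H_{2d}(\CB,\BR)$ with the polynomial $\lambda\mapsto\int_z\lambda^d/d!$
on the real span of the weights. Then $E(x)$ is the unique copy of its isomorphism class
among the polynomials of degree $d(x)$.

\begin{lem}\label{fixed}
\begin{enumerate}
\item If $\sum_i\big(\dim G/P-f_P(x_i)\big)>\dim G/P$ for every maximal $P$, then
$\prod\CC_i$ contains an irreducible tuple. For $k=2$ the condition is
$f_P(x_1)+f_P(x_2)<\dim G/P$.
\item Let $\varpi$ be the fundamental weight of $P$. Then $f_P(x)$ is the largest degree
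in the direction $\varpi$ of a polynomial in $E(x)$.
\item Let $\CC_1,\CC_2$ be unipotent classes satisfying \eqref{dim}. Suppose that
\begin{equation}\label{levi ineq}
\tfrac12\dim(L\cdot y_1)<r+d_L(y_2)
\end{equation}
for every maximal proper Levi subgroup $L$ and all $y_i\in L\cap\overline{\CC_i}$, where
$d_L$ is the function $d$ of the group $L$. Then $(\CC_1,\CC_2)$ is a Simpson tuple.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Kleiman's theorem, general translates of the fixed loci have no common point.

(2) The class $\varpi$ is pulled back from an ample class on $G/P$. So for an irreducible
subvariety $Z\subset\CB$ we have $\varpi^j\cap[Z]\ne0$ exactly when $j\le\dim\pi(Z)$. On
polynomials, capping with $\varpi$ is differentiation along $\varpi$.

(3) Let $L$ be a Levi factor of $P$, with $N_L$ positive roots. The fiber of
$\CB_{x_i}\to G/P$ over a fixed point $gP$ is the Springer fiber of the image $y\in L$ of
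$g^{-1}x_ig\in P$. Contracting the unipotent radical by a central cocharacter of $L$ shows
that $y\in\overline{\CC_i}$. Hence $f_P(x_i)\le d(x_i)-d_L(y_i)$ for some
$y_i\in L\cap\overline{\CC_i}$. Equation \eqref{dim} says that $d(x_1)+d(x_2)=N-r$.
Therefore
\[
f_P(x_1)+f_P(x_2)\le N-N_L-r+\tfrac12\dim(L\cdot y_1)-d_L(y_2)<N-N_L=\dim G/P. \qedhere
\]
\end{proof}

\subsection{Multiplicity-free spaces and Levi subgroups}
A Simpson tuple of unipotent classes gives a multiplicity-free Hamiltonian $G$-space. This
property passes to Levi subgroups, which yields a necessary condition.

\begin{prop}\label{descent}
Let $(\CC_1,\dots,\CC_k)$ be a Simpson tuple of unipotent classes. Let $L$ be a Levi
subgroup whose derived group $M$ is simple. Let $\CC_i'\subset M\cap\overline{\CC_i}$ be
classes of $M$, possibly trivial, such that $\prod\CC_i'$ contains a tuple that is
irreducible in $M$. Then
\[
\sum_i\dim\CC_i'=\dim M+\rk M.
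\]
\end{prop}

\begin{proof}
The logarithm identifies $\prod\CC_i$ and $\prod\CC_i'$ with products of nilpotent orbits
$X\subset\Fg^k$ and $Y\subset\Fm^k$, and it preserves irreducibility. We have
$Y\subset\overline X$. Both varieties are symplectic, and the moment map $\mu$ is the sum
of the entries. Generic stabilizers are finite, so $\mu:X\to\Fg$ and $\mu:Y\to\Fm$ are
dominant.

By \eqref{dim}, the field $\BC(X)^G$ has transcendence degree $r$. It is therefore
algebraic over the subfield generated by $\mu^*\BC[\Fg]^G$, which Poisson commutes with
it. A derivation that kills a subfield kills every algebraic extension of that subfield.
So $\BC(X)^G$ is Poisson commutative, and the bracket of any two elements of
$\BC[\Fg^k]^G$ vanishes on $\overline X$.

At a point of $\Fl^k$, the gradient of a $G$-invariant function is fixed by the connected
center of $L$, so it lies in $\Fl^k$. Hence the restriction
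$\BC[\Fg^k]^G\to\BC[\Fl^k]^L$ respects brackets. It is a finite map by Luna's theorem
\cite{Lu}. It follows that the image $A$ of $\BC[\Fl^k]^L$ in $\BC[Y]$ is integral over a
Poisson commutative subalgebra. So $A$ is Poisson commutative.

A general $y\in Y$ has a closed orbit and a finite stabilizer. The differentials of the
elements of $A$ at such a point span the annihilator of $\Fm\cdot y$. Thus the symplectic
complement of $\Fm\cdot y$, which is $\ker d\mu_y$, is isotropic, and so it is contained in
$\Fm\cdot y$. A vector $\xi\cdot y$ lies in $\ker d\mu_y$ exactly when $[\xi,\mu(y)]=0$.
As $\mu(y)$ is regular, we get $\dim Y-\dim M=\dim\ker d\mu_y=\rk M$.
\end{proof}

\begin{cor}\label{two}
If every stratum of a Simpson tuple contains a unipotent class, then $k=2$.
\end{cor}

\begin{proof}
We may assume that the classes are unipotent. Equation \eqref{dim} forces $k\ge2$. The
closure of each $\CC_i$ contains the long root elements. If $k\geq3$, take for $M$ the
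group of type $A_1$ of a long root, with three regular unipotent classes and the other
classes trivial. Proposition \ref{descent} would give $6=4$.
\end{proof}

\subsection{Symbols for classical groups}\label{sec symbols}
A \emph{symbol} of size $n$ is a commutative monomial $\sigma$ in letters $\sB_m,\sD_m$
($m\geq1$) whose indices add up to $n$. We put $\sB_0=1$. Distribute the coordinates
$t_1,\dots,t_n$ among the factors of $\sigma$. To $\sD_m$ attach the polynomial
$\prod_{i<j}(t_i^2-t_j^2)$ in its $m$ coordinates, and to $\sB_m$ attach the same
polynomial times $\prod t_i$. The product $p_\sigma$ of these polynomials has degree
\[
d(\sigma)=\sum_{\sB_m}m^2+\sum_{\sD_m}m(m-1).
\]
Let $\alpha_m$ (resp.\ $\beta_m$) be the number of factors $\sD_j$ (resp.\ $\sB_j$) with
$j\ge m$. The translates of $p_\sigma$ under $W(B_n)$ span the irreducible module
$E_\sigma$ with bipartition $(\alpha,\beta)$, in the lowest degree in which it occurs
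\cite{M}. In this notation, the description of the strata in \cite[\S3]{L} is as follows.
\begin{itemize}
\item In types $B_n$ and $C_n$, the strata are the $E_\sigma$ with
$\beta_m\le\alpha_m+2$ and $\alpha_{m+1}\le\beta_m+2$ for all $m$. A stratum of
$\SO_{2n+1}$ contains a unipotent class if $\alpha_{m+1}\le\beta_m$ for all $m$.
\item In type $D_n$, the strata come from the $E_\sigma$ with $\beta_m\le\alpha_m$ and
$\alpha_{m+1}\le\beta_m+4$ for all $m$. If $\alpha\neq\beta$, then $E_\sigma$ stays
irreducible. If $\alpha=\beta$, it splits into two strata $\sigma^\pm$, which the graph
automorphism exchanges. A stratum contains a unipotent class if
$\alpha_{m+1}\le\beta_m+2$ for all $m$.
\end{itemize}
We call the symbols of strata \emph{admissible}. Put
$\Gamma_m=\sB_{\lfloor m/2\rfloor}\sD_{\lceil m/2\rceil}$. The symbol of a semisimple
element is read off from its connected centralizer: a factor $\GL_m$ gives $\Gamma_m$, a
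factor $\Sp_{2m}$ or $\SO_{2m+1}$ gives $\sB_m$, and a factor $\SO_{2m}$ gives $\sD_m$.
Regular elements have symbol $\sD_1^n$.

The \emph{height} of $\sB_m$ is $2m$, and that of $\sD_m$ is $2m-1$. The \emph{leading
factor} of $\sigma$ is a factor of the largest height $h(\sigma)$. We call $\sigma$
\emph{even} or \emph{odd} according to the parity of $h(\sigma)$. Writing $h=h(\sigma)$,
we put
\begin{equation}\label{delta}
\delta(\sigma)=nh-2d(\sigma)=\sum_{\sB_m}m(h-2m)+\sum_{\sD_m}m(h-2m+2).
\end{equation}
To a factor of height $a$ and index $j$ attach the $j$ numbers $a-1,a-4,\dots,a+2-3j$.
Let $f_m(\sigma)$ be the sum of the $m$ largest of the $n$ numbers obtained from $\sigma$.

Let $P_m$ be the stabilizer of an isotropic $m$-space. For $\Sp_{2n}$ we have
$\dim G/P_m=m(4n+1-3m)/2$. For $\SO_{2n}$ we have $\dim G/P_m=m(4n-1-3m)/2$. In the latter
case the maximal parabolic subgroups are the $P_m$ with $m\le n-2$ and two classes with
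$m=n$.

\begin{lem}\label{fm}
If $x$ in $\Sp_{2n}$ or $\SO_{2n}$ has symbol $\sigma$, then $f_{P_m}(x)\le f_m(\sigma)$
and $f_{P_1}(x)=h(\sigma)-1$.
\end{lem}

\begin{proof}
We apply Lemma \ref{fixed}(2). The degree of a translate of $p_\sigma$ in the direction of
the fundamental weight is the number of linear factors of $p_\sigma$ that are nonzero on a
certain vector, which has $m$ entries $\pm1$ and the other entries $0$. If $i$ of the
nonzero entries belong to a factor of height $a$, they account for
\[
i(2a+1-3i)/2=(a-1)+(a-4)+\dots+(a+2-3i)
\]
linear factors. So the largest degree on $E_\sigma$ is $f_m(\sigma)$, and
$E(x)\subset E_\sigma$. When $E_\sigma$ splits, the graph automorphism exchanges its two
halves and fixes the first fundamental weight. This gives equality for $m=1$ in every case.
\end{proof}

One small equation will come up twice.

\begin{lem}\label{small}
Let $\tau$ be a symbol of size $p$ with $\sum_{\sB_m}m(p-m-1)+\sum_{\sD_m}m(p-m)=p$. Then
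$\tau$ is one of $\sD_1^2$, $\sD_2\sB_1$, $\sB_1^3$, $\sB_2^2$.
\end{lem}

\begin{proof}
The equation says $\sum mw=0$, where $w=p-m-2$ for $\sB_m$ and $w=p-m-1$ for $\sD_m$. If
$\tau$ has one factor, the sum is negative. If $\tau$ contains $\sB_{p-1}$ and a factor of
index $1$, the sum is at most $-(p-1)+(p-2)<0$. In all other cases every $w$ is
nonnegative, hence zero. Then each factor is $\sD_{p-1}$ or $\sB_{p-2}$, which gives the
list.
\end{proof}

\subsection{The general procedure}
For a classical group we first solve \eqref{dim} together with the rank inequality that
comes from $G/P_1$. For an exceptional group we solve \eqref{dim} from the tables. Each
solution is then either removed by the results above or confirmed by Lemma \ref{fixed}.

\section{Tuples of types $B_n$ and $C_n$}

Let $n\geq2$. By Proposition \ref{invariance} we may take $G=\Sp_{2n}$. Let
$(\sigma_1,\dots,\sigma_k)$ be the symbols of a Simpson tuple, and put
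$\rho(\sigma)=2n-h(\sigma)$. By Lemma \ref{fm}, this is the codimension of the fixed locus
in $G/P_1=\mathbb P^{2n-1}$. Subvarieties of $\mathbb P^{2n-1}$ whose codimensions add up to
at most $2n-1$ always meet. Hence
\[
t:=\sum_i\rho(\sigma_i)-2n\geq0 .
\]
A class with symbol $\sigma$ has dimension $n\rho(\sigma)+\delta(\sigma)$, so \eqref{dim}
becomes
\begin{equation}\label{eq C}
\sum_i\delta(\sigma_i)=(2-t)n .
\end{equation}
By \eqref{delta}, an odd symbol with leading factor $\sD_p$ has $\delta\ge n$, with equality
exactly when all its factors are $\sD_p$ or $\sB_{p-1}$. An even symbol has $\delta\ge0$.
The only noncentral admissible symbol with $\delta=0$ is $I=\sB_{n/2}^2$, which exists for
$n$ even and has $\rho=n$. The number of odd $\sigma_i$ is congruent to $t$ modulo $2$.

\subsection{The case of an odd symbol}
Suppose some $\sigma_i$ is odd. By \eqref{eq C} we have $t\le1$, there are exactly $2-t$ odd
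symbols, each of them has $\delta=n$, and all the other symbols equal $I$.

An odd symbol with $\delta=n$ is either $\sD_n$, with $\rho=1$, or has at least two factors.
In the second case $n\geq2p-1$, so $\rho=2n-2p+1\geq n$. The value $\rho=n$ occurs only for
$\Gamma_n$ with $n$ odd. The value $\rho=n+1$ requires $n=2p$, and it occurs only for
$\sD_p^2$ and $\sD_2\sB_1^2$. The value $\rho=2n-1$ occurs only for $\sD_1^n$. Solving
$\sum\rho(\sigma_i)=2n+t$ gives
\begin{align*}
t=0:&\quad (\sD_n,\sD_1^n),\quad (\Gamma_n,\Gamma_n)\ (n\text{ odd}),\quad
(\sD_2,\sD_2,\sB_1^2);\\
t=1:&\quad (\sB_p^2,\sD_p^2),\quad (\sB_p^2,\sB_p^2,\sD_n)\ (n=2p),\quad
(\sB_2^2,\sD_2\sB_1^2).
\end{align*}

\subsection{The case of even symbols}
Suppose all $\sigma_i$ are even. If $t=2$, they all equal $I$ and $kn=2n+2$. This gives only
\begin{equation}\label{bad1}
(\sB_1^2,\sB_1^2,\sB_1^2).
\end{equation}

Now let $t=0$. Write $\sigma_i=\sB_{p_i}\tau_i$, where $\sB_{p_i}$ is the leading factor and
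$\tau_i$ has size $q_i=n-p_i\geq1$. Then $\sum q_i=n$. Equation \eqref{eq C} becomes
$\sum\eta_i=0$, where
\[
\eta_i=\tfrac12\delta(\sigma_i)-q_i
=\sum_{\sB_m\text{ in }\tau_i}m(p_i-m-1)+\sum_{\sD_m\text{ in }\tau_i}m(p_i-m).
\]
If $q_i<n/2$, then
\begin{equation}\label{lower}
\eta_i\geq q_i(n-2q_i-1)\geq0,\quad
\text{and the first inequality is an equality only for }\tau_i=\sB_{q_i}.
\end{equation}
Order the symbols so that $q_1$ is largest, and put $p=p_1=q_2+\dots+q_k$. Let $e$ be the
number of factors $\sB_p$ of $\tau_1$. These are its only factors with a negative
contribution. By admissibility $\sigma_1$ has at least $e-1$ factors $\sD_p$. Hence
\begin{equation}\label{upper}
-\eta_1\le ep\le n/2 .
\end{equation}

\emph{The case $k\geq3$.} If $q_1<n/2$, then \eqref{lower} forces $n=2q_i+1$ for all $i$.
Together with $\sum q_i=n$ this gives
\begin{equation}\label{bad2}
(\sB_2\sB_1,\sB_2\sB_1,\sB_2\sB_1).
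\end{equation}
If $q_1\geq n/2$, then $n\geq 2p$, and $q_i\le p-1$ for $i\geq2$. So \eqref{lower} and
\eqref{upper} give $p(n-2p+1)\le n/2$. This forces $n=2p$ and equality throughout. Thus
$q_i=p-1$ for $i\ge2$, so $p=2$, and we get
\begin{equation}\label{bad3}
(\sB_2^2,\sB_3\sB_1,\sB_3\sB_1).
\end{equation}

\emph{The case $k=2$, $n=2p$.} Each $\eta_i$ is nonnegative unless $\sigma_i=I$, in which
case $\eta_i=-p$. If both $\eta_i$ vanish, the $\tau_i$ consist of factors $\sD_p$ and
$\sB_{p-1}$. Since $\sB_2\sB_1^2$ is not admissible, we get $(\Gamma_n,\Gamma_n)$. Otherwise
we may assume $\sigma_1=I$ and $\eta_2=p$. Lemma \ref{small} and admissibility give
\[
(\sB_2^2,\sB_2\sD_1^2),\qquad(\sB_3^2,\sB_3\sD_2\sB_1).
\]

\emph{The case $k=2$, $n>2p$, $p=1$.} Here $\sigma_1=\sB_1^{e+1}\sD_1^{n-e-1}$ and
$\eta_1=-e$. We have $\eta_2=n-3$ if $\tau_2=\sB_1$, and $\eta_2=n-2$ if $\tau_2=\sD_1$. As
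$e\le n/2$, we get
\[
(\sB_{n-1}\sB_1,\sB_1^{n-2}\sD_1^2)\ (3\le n\le6),\qquad
(\sB_{n-1}\sD_1,\sB_1^{n-1}\sD_1)\ (n=3,4).
\]

\emph{The case $k=2$, $n>2p$, $p\geq2$.} Now \eqref{lower} and \eqref{upper} give
$n-2p-1\le e\le n/(2p)$. So $n\le2p+2$ and $e\le1$.

If $n=2p+2$, then $e=1$ and $\tau_2=\sB_p$. The remaining factors of $\tau_1$ have total
size $2$ and contribute $0$, so each is $\sD_p$ or $\sB_{p-1}$. Since
$\beta_1\le\alpha_1+2$, one of them is $\sD_p$. Hence $p=2$, and we get
$(\sB_4\sB_2,\sB_2^2\sD_2)$.

If $n=2p+1$, then $\eta_2=0$ for $\tau_2=\sB_p$, and $\eta_2\geq p$ otherwise. If $e=1$,
admissibility gives $\sigma_1=\sB_p^2\sD_1$ and $\eta_1=-1$, which is impossible. So $e=0$
and $\eta_1=\eta_2=0$. Then $\tau_1$ has size $p+1$ and consists of factors $\sD_p$ and
$\sB_{p-1}$. Again one of them is $\sD_p$, so $p=2$, and we get
$(\sB_3\sB_2,\sB_2\sD_2\sB_1)$.

\subsection{Irreducibility}
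In $\SO_{2n+1}$, each stratum occurring in \eqref{bad1}, \eqref{bad2} or \eqref{bad3}
contains a unipotent class. These triples are therefore excluded by Proposition
\ref{invariance} and Corollary \ref{two}. All the other tuples found above are admissible
and satisfy \eqref{dim}. We check the condition of Lemma \ref{fixed}(1) for them.

Put $g_m=mn-\frac34m^2$, so that $\dim G/P_m=2g_m+\frac m2$. Split $m=i+j$ between two
factors and use $i^2+j^2=\frac12\big(m^2+(i-j)^2\big)$. For $n=2p$ in the first and last
inequality, and any $n$ in the second, this gives
\begin{equation}\label{gm}
f_m(\sB_p^2)\le g_m+\tfrac m2,\qquad f_m(\Gamma_n)\le g_m,\qquad
f_m(\sD_p^2)\le g_m-\tfrac m2 .
\end{equation}
We also have $f_m(\sD_n)=\dim G/P_m-m$ and $f_m(\sD_1^n)=0$. The condition follows at once
for $(\sD_n,\sD_1^n)$, $(\Gamma_n,\Gamma_n)$ and $(\sB_p^2,\sD_p^2)$. For
$(\sB_p^2,\sB_p^2,\sD_n)$ the codimensions add up to at least $2g_m+m>\dim G/P_m$. For
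$(\sD_2,\sD_2,\sB_1^2)$ they add up to at least $4$ and $5$ on the two varieties $G/P_m$,
which both have dimension $3$. The remaining pairs are checked in Table \ref{table C}. This
proves Theorem \ref{main}(2).

\begin{table}[h]
\begin{tabular}{|c|c|c|l|l|l|}
\hline
$n$&$\sigma_1$&$\sigma_2$&$f_m(\sigma_1)$&$f_m(\sigma_2)$&$\dim G/P_m$\\ \hline
3&$\sB_2\sB_1$&$\sB_1\sD_1^2$&3,4,4&1,1,1&5,7,6\\
3&$\sB_2\sD_1$&$\sB_1^2\sD_1$&3,3,3&1,2,2&\\ \hline
4&$\sB_2^2$&$\sD_2\sB_1^2$&3,6,6,6&2,3,4,3&7,11,12,10\\
4&$\sB_2^2$&$\sB_2\sD_1^2$&3,6,6,6&3,3,3,3&\\
4&$\sB_3\sB_1$&$\sB_1^2\sD_1^2$&5,7,8,7&1,2,2,2&\\
4&$\sB_3\sD_1$&$\sB_1^3\sD_1$&5,7,7,6&1,2,3,3&\\ \hline
5&$\sB_4\sB_1$&$\sB_1^3\sD_1^2$&7,11,12,13,11&1,2,3,3,3&9,15,18,18,15\\
5&$\sB_3\sB_2$&$\sB_2\sD_2\sB_1$&5,8,10,10,9&3,5,6,6,5&\\ \hline
6&$\sB_3^2$&$\sB_3\sD_2\sB_1$&5,10,12,14,13,12&5,7,9,10,9,8&11,19,24,26,25,21\\
6&$\sB_5\sB_1$&$\sB_1^4\sD_1^2$&9,15,18,19,19,16&1,2,3,4,4,4&\\
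6&$\sB_4\sB_2$&$\sB_2^2\sD_2$&7,11,14,15,15,13&3,6,8,8,8,7&\\ \hline
\end{tabular}
\medskip
\caption{Sporadic pairs of types $B_n$ and $C_n$; here $m=1,\dots,n$}\label{table C}
\end{table}

\section{Tuples of type $D_n$}

Let $G=\SO_{2n}$ with $n\geq4$, and let $(\sigma_1,\dots,\sigma_k)$ be the symbols of a
Simpson tuple. In this section we put $\rho(\sigma)=2n-1-h(\sigma)$. This is the
codimension of the fixed locus in the quadric $Q=G/P_1$, which has dimension $2n-2$. We
first show that
\begin{equation}\label{rank D}
\sum_i\rho(\sigma_i)\geq2n-1 .
\end{equation}

Suppose not. Choose components $Z_i$ of the fixed loci with codimension
$\rho(\sigma_i)\geq1$. Outside the middle degree, $[Z_i]$ is a positive multiple of a power
of the hyperplane class $H$. So $\prod[Z_i]\ne0$, which contradicts irreducibility, unless
$k=2$ and $h(\sigma_1)=h(\sigma_2)=n$. Assume that we are in this last case. If $n$ is even,
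admissibility gives $\sigma_1=\sigma_2=\Gamma_n$, which violates \eqref{dim}. If $n$ is odd,
the graph automorphism $\theta$ preserves every stratum, and $[Z_2]+[\theta Z_2]$ is a
positive multiple of $H^{n-1}$. So one of $(\CC_1,\CC_2)$ and $(\CC_1,\theta\CC_2)$ is not a
Simpson tuple. By Proposition \ref{invariance}, neither is. This proves \eqref{rank D}.

Put $\gamma=\delta-n$. A class has dimension $n\rho+\gamma$, so \eqref{dim} becomes
\begin{equation}\label{eq D}
\sum_i\gamma(\sigma_i)=n\Big(2n-\sum_i\rho(\sigma_i)\Big).
\end{equation}
By \eqref{delta}, the factors contribute to $\gamma$ as follows.
\begin{itemize}
\item With leading factor $\sD_p$, a factor $\sD_m$ contributes $2m(p-m)$ and a factor
$\sB_m$ contributes $2m(p-m-1)$. So $\gamma\ge0$, with equality exactly for
$\sD_p^a\sB_{p-1}^b$. Here $b\le a$ by admissibility.
\item With leading factor $\sB_p$, a factor $\sD_m$ contributes $m(2p-2m+1)$ and a factor
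$\sB_m$ contributes $m(2p-2m-1)$. Since $\beta_p\le\alpha_p$, we get $\gamma\ge0$, with
equality exactly for $(\sB_p\sD_p)^j$. We also get $n\geq2p$, so $\rho\geq n-1$.
\end{itemize}
Thus $\sum\rho(\sigma_i)$ is $2n$ or $2n-1$.

\subsection{The case $\sum\rho(\sigma_i)=2n$}
All the symbols have $\gamma=0$. Being noncentral, they have at least two factors, so
$h\le n$ and $\rho\geq n-1$. Hence $k=2$, and the heights are $(n-1,n-1)$ or $(n,n-2)$.
Among the symbols with $\gamma=0$, height $n$ occurs only for $\Gamma_n$. Height $n-1$
occurs only for $\sD_p^2$ with $n=2p$. Height $n-2$ occurs only for $\sB_1^2\sD_1^2$ and
$\sD_2^2\sB_1$. We get
\[
(\sD_p^2,\sD_p^2),\qquad(\sB_2\sD_2,\sB_1^2\sD_1^2),\qquad(\sD_3\sB_2,\sD_2^2\sB_1).
\]

\subsection{The case $\sum\rho(\sigma_i)=2n-1$}
Here $\sum\gamma(\sigma_i)=n$. The number of even symbols is odd, and it is less than $3$
because $3(n-1)>2n-1$. So we may write $\sigma_1=\sB_p\sD_p\tau_1$ with leading factor
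$\sB_p$, and $\sigma_i=\sD_{n-q_i}\tau_i$ with leading factor $\sD_{n-q_i}$ for $i\geq2$.
Then $q_2+\dots+q_k=p\le n/2$, and
\begin{equation}\label{lower D}
\gamma(\sigma_i)\geq2q_i(n-2q_i-1)\quad(i\geq2),\qquad
\text{with equality only for }\tau_i=\sB_{q_i}.
\end{equation}

\emph{The case $k\geq3$.} We have $q_i\le p-1$, so $2p(n-2p+1)\le n$. This forces $n=2p$ and
$q_i=p-1$ for all $i\ge2$. Hence $p=2$, and the tuple is
$(\sB_2\sD_2,\sD_3\sB_1,\sD_3\sB_1)$. These strata contain unipotent classes, so Corollary
\ref{two} excludes it.

\emph{The case $k=2$, $p=1$.} We have $\sigma_1=\sB_1^b\sD_1^{n-b}$ and
$\gamma(\sigma_1)=n-2b\geq0$. Also $\gamma(\sigma_2)$ is $2n-6$ if $\tau_2=\sB_1$, and
$2n-4$ if $\tau_2=\sD_1$. We get
\[
(\sD_{n-1}\sB_1,\sB_1^{n-3}\sD_1^3)\ (4\le n\le6),\qquad(\sD_3\sD_1,\sB_1^2\sD_1^2).
\]

\emph{The case $k=2$, $p\geq2$.} By \eqref{lower D} we have $n\le2p+2$.

If $n=2p+2$, admissibility leaves $\tau_1\in\{\sD_2,\sD_1^2,\sD_1\sB_1\}$. So
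$\gamma(\sigma_1)\geq4p-6$, with equality only for $\sD_2$. Since $\gamma(\sigma_2)\geq2p$,
we must have $p=2$, and we get $(\sD_4\sB_2,\sB_2\sD_2^2)$.

If $n=2p+1$, then $\tau_1=\sD_1$ and $\gamma(\sigma_1)=2p-1$, so $\gamma(\sigma_2)=2$. This is
impossible, since $\gamma(\sigma_2)$ is either $0$ or at least $2p$.

If $n=2p$, then $\sigma_1=\Gamma_n$ and $\gamma(\sigma_2)=2p$. Lemma \ref{small} and
admissibility give
\[
(\sB_2\sD_2,\sD_2\sD_1^2),\qquad(\sB_3\sD_3,\sD_3\sD_2\sB_1).
\]

\subsection{Irreducibility}
All the pairs found above are admissible and satisfy \eqref{dim}. We have
$\dim G/P_m=2g_m-\frac m2$, so \eqref{gm} and Lemma \ref{fixed}(1) show that
$(\sD_p^2,\sD_p^2)$ is a Simpson tuple. The pairs of Table \ref{table D} also satisfy the
condition of Lemma \ref{fixed}(1), with either sign when a symbol splits.

\begin{table}[h]
\begin{tabular}{|c|c|c|l|l|l|}
\hline
$n$&$\sigma_1$&$\sigma_2$&$f_m(\sigma_1)$&$f_m(\sigma_2)$&$\dim G/P_m$\\ \hline
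4&$\sD_3\sB_1$&$\sB_1\sD_1^3$&4,5,4&1,1,1&6,9,6\\
4&$\sD_3\sD_1$&$(\sB_1^2\sD_1^2)^\pm$&4,5,3&1,2,2&\\ \hline
5&$\sD_3\sB_2$&$\sD_2^2\sB_1$&4,7,8,6&2,4,5,3&8,13,15,10\\
5&$\sD_4\sB_1$&$\sB_1^2\sD_1^3$&6,9,10,7&1,2,2,2&\\ \hline
6&$(\sB_3\sD_3)^\pm$&$\sD_3\sD_2\sB_1$&5,9,11,12,9&4,6,7,8,5&10,17,21,22,15\\
6&$\sD_4\sB_2$&$\sB_2\sD_2^2$&6,9,12,12,9&3,5,7,7,5&\\
6&$\sD_5\sB_1$&$(\sB_1^3\sD_1^3)^\pm$&8,13,15,16,11&1,2,3,3,3&\\ \hline
\end{tabular}
\medskip
\caption{Sporadic pairs of type $D_n$; here $m=1,\dots,n-2,n$}\label{table D}
\end{table}

It remains to treat the pairs with $\sigma_1=\sB_2\sD_2$ and $n=4$. The strata
$\sD_3\sD_1$ and $(\sB_2\sD_2)^\pm$ correspond to the three classes of Levi subgroups of type
$A_3$. The strata $\sD_2\sD_1^2$ and $(\sB_1^2\sD_1^2)^\pm$ correspond to the three classes
of type $2A_1$. The group $S_3$ of graph automorphisms has two orbits on the nine resulting
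pairs. The orbit of size $3$ contains $(\sD_3\sD_1,\sD_2\sD_1^2)$, which violates
\eqref{rank D}. The orbit of size $6$ contains the second row of Table \ref{table D}. This
proves Theorem \ref{main}(3).

\section{Tuples of exceptional type}

We name a stratum after its unipotent class when it has one. By \cite[1.5]{L}, the strata
without a unipotent class have the following dimensions:
\[
G_2:\ 6;\qquad F_4:\ 16,32,34,36;\qquad E_7:\ 96;\qquad E_8:\ 176,192,212,216,220 .
\]
There are none in $E_6$.

\subsection{The Chevalley pair}\label{sec chev}
Suppose $-1\in W$. Let $x$ normalize a maximal torus $T$ and act on it by inversion. It
induces a Chevalley involution of $\Fg$, so its class $\CC$ has dimension
$N+r=\frac12(\dim G+r)$. The class $\CC$ contains $xT$. Let $s\in T$ generate a dense subgroup
of $T$. A parabolic subgroup containing $x$ and $xs$ contains $T$, and its set of roots is
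stable under $-1$. So it equals $G$. Hence $(\CC,\CC)$ is a Simpson tuple. In $F_4$, $E_7$
and $E_8$ there is only one stratum of dimension $N+r$, namely $A_1+\tilde A_1$, $4A_1$ and
$4A_1$ respectively.

\subsection{Pairs with a long root element}\label{sec root}
We show that $(A_1,F_4(a_3))$ in $F_4$, $(A_1,A_4+A_1)$ in $E_6$ and $(A_1,A_4+A_2)$ in $E_7$
are Simpson tuples. They satisfy \eqref{dim}, and we apply Lemma \ref{fixed}(3).

The element $y_1$ is trivial or is a long root element of a simple factor of $L$. In the
second case $\frac12\dim(L\cdot y_1)=h^\vee-1$, where $h^\vee$ is the dual Coxeter number of
that factor. So \eqref{levi ineq} is automatic except in the following cases.
\[
\begin{array}{c|ccccc}
(G,L)&(F_4,B_3)&(E_6,D_5)&(E_7,D_5A_1)&(E_7,D_6)&(E_7,E_6)\\ \hline
h^\vee-1&4&7&7&9&11\\
\text{required lower bound for }d_L(y_2)&1&2&1&3&5
\end{array}
\]
Suppose the bound fails. In the first four cases, $y_2$ has a Jordan block of size at least
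$7$ in the orthogonal factor of $L$. In the last case, the closure of its class contains
$A_5$ or $D_5(a_1)$. Either way $(\operatorname{ad}\log y_2)^{10}\ne0$. But the weighted
Dynkin diagrams of $F_4(a_3)$, $A_4+A_1$ and $A_4+A_2$ take the values $6$, $8$ and $8$ on
the highest root. So $(\operatorname{ad}\log y)^9=0$ on $\overline{\CC_2}$, which is a
contradiction.

\subsection{Types $G_2$ and $F_4$}
The noncentral strata of $G_2$ have dimensions $6,6,8,10,12$, and $\dim G+r=16$. So the
solutions of \eqref{dim} are the pairs of dimensions $(6,10)$ and $(8,8)$. For each of them
\[
f_P(x_1)+f_P(x_2)\le d(x_1)+d(x_2)=4<5=\dim G/P,
\]
so each is a Simpson tuple.

For $F_4$ we have $\dim G+r=56$. The noncentral strata of dimension at most $28$ have
dimensions $16,16,22,28$. So the solutions of \eqref{dim} are the pairs of dimensions
$(16,40)$, $(22,34)$ and $(28,28)$. There is one stratum in each of the dimensions $22$, $28$
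and $40$. The automorphism of the Coxeter diagram exchanges the two strata of dimension $16$,
and also the two of dimension $34$ (see \cite[13.2]{C}). By Proposition \ref{invariance} and
Sections \ref{sec chev} and \ref{sec root}, only $(\tilde A_1,A_2+\tilde A_1)$ is left to
consider. We check \eqref{levi ineq} for it.

Let $L$ be of type $B_3$ or $C_3$. Every unipotent class of $L$ of dimension at least $12$
has $A_1+\tilde A_1$ in its closure, and this class has dimension $28>22$ in $G$. So
$\frac12\dim(L\cdot y_1)\le5$. The classes of $L$ with $d_L\le1$ are $B_3$, $B_2$, $C_3$ and
$C_3(a_1)$, and they all have dimension greater than $34$ in $G$. So $d_L(y_2)\geq2$, and
\eqref{levi ineq} holds. The other two maximal Levi subgroups have four positive roots. There
$y_1$ is not regular in $L$, so $\frac12\dim(L\cdot y_1)\le3<r$.

Thus in $G_2$ and $F_4$ every solution of \eqref{dim} is a Simpson tuple.

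\subsection{Types $E_6$, $E_7$ and $E_8$}
Here $\dim G+r$ is $84$, $140$ and $256$. A stratum without a unipotent class cannot occur
in a solution of \eqref{dim}. Indeed, the other dimensions would have to add up to $44$ in
$E_7$, or to one of $80,64,44,40,36$ in $E_8$. But the smallest dimensions of noncentral
classes are $34,52$ in $E_7$ and $58,92$ in $E_8$. So we may take all the classes unipotent,
and then $k=2$ by Corollary \ref{two}.

The smaller of the two classes has dimension $22,32,40$ or $42$ in $E_6$, dimension
$34,52,54,64,66$ or $70$ in $E_7$, and dimension $58,92,112,114$ or $128$ in $E_8$. There is
no class of dimension $44$ in $E_6$, of dimension $88$ or $74$ in $E_7$, or of dimension
$144$ or $142$ in $E_8$. Apart from the pairs already confirmed in Sections \ref{sec chev}
and \ref{sec root}, the solutions of \eqref{dim} are therefore the seven pairs below. For
each we give a Levi subgroup, and classes in it, that contradict Proposition \ref{descent}.
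\[
\begin{array}{c|c|c|c|c|c}
G&(\CC_1,\CC_2)&M&(\CC_1',\CC_2')&\sum\dim\CC_i'&\dim M+\rk M\\ \hline
E_6&(2A_1,A_3)&A_3&(2A_1,A_3)&20&18\\
E_6&(A_2,A_2)&A_2&(A_2,A_2)&12&10\\
E_7&(A_1,D_5(a_1))&D_4&(A_1,D_4)&34&32\\
E_7&((3A_1)'',(A_3+A_1)'')&A_3&(2A_1,A_3)&20&18\\
E_7&((3A_1)',A_2+A_1)&D_4&(3A_1,A_2)&34&32\\
E_8&(A_1,D_4+A_2)&D_4&(A_1,D_4)&34&32\\
E_8&(2A_1,A_3+A_1)&A_3&(2A_1,A_3)&20&18
\end{array}
\]
The inclusions $\CC_i'\subset\overline{\CC_i}$ are visible from the Bala--Carter labels, with
two further remarks. The partition $(7,3)$ of $D_5(a_1)$ dominates the partition $(7,1^3)$ of
$D_4$. The class $3A_1$ of $D_4$ lies in $E_6$, so it is $(3A_1)'$ in $E_7$.

We must also check that $\CC_1'\times\CC_2'$ contains an irreducible pair. In every row but
the fifth, $\CC_2'$ is regular in $M$ and $\CC_1'$ is noncentral, so Lemma \ref{fixed}(1)
applies. In the fifth row the Jordan types in $\SO_8$ are $(3,2^2,1)$ and $(3^2,1^2)$. Each
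of these elements has a fixed space of dimension $4$ that is not totally isotropic. So each
has a fixed locus of dimension $2$ on the quadric of dimension $6$. Both classes are stable
under triality, which takes care of the two spinor varieties. On the last variety $M/P$, of
dimension $9$, the dimensions of the fixed loci add up to at most $4+3$, the sum of the
dimensions of the Springer fibers. So Lemma \ref{fixed}(1) applies again. This proves
Theorem \ref{main}(4).

\section{Summary}

The Simpson tuples outside type $A$ are given by Tables \ref{table C}--\ref{table E},
together with the triple $(\sD_2,\sD_2,\sB_1^2)$ in rank $2$.

The last column of Table \ref{families} gives one choice of elements in $\Sp_{2n}$ or
$\SO_{2n}$. There $\iota$ is an involution with two eigenspaces of dimension $n$, and in
$\Sp_{2n}$ the element $\iota'$ is the product of $\iota$ with a transvection of each
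eigenspace.

In Table \ref{table E}, a star denotes the image of a stratum under the automorphism of the
Coxeter diagram. The stratum $A_1^*$ consists of the elements with centralizer $\SL_3$ in
$G_2$, and of those with centralizer $\mathrm{Spin}_9$ in $F_4$.

\begin{table}[h]
\begin{tabular}{|c|l|l|l|}
\hline
&Type&Strata&Example\\ \hline
1&$B_n$, $C_n$&$(\sD_n,\sD_1^n)$&a transvection and a regular element\\
2&$B_n$, $C_n$&$(\Gamma_n,\Gamma_n)$&two elements with centralizer $\GL_n$\\
3&$B_n$, $C_n$ with $n=2p$&$(\sB_p^2,\sD_p^2)$&$\iota$ and $\iota'$\\
4&$B_n$, $C_n$ with $n=2p$&$(\sB_p^2,\sB_p^2,\sD_n)$&$\iota$, $\iota$ and a transvection\\
5&$D_n$ with $n=2p$&$(\sD_p^2,\sD_p^2)$&$\iota$ and $\iota$\\ \hline
\end{tabular}
\medskip
\caption{The infinite families}\label{families}
\end{table}

\begin{table}[h]
\begin{tabular}{|c|l|c|}
\hline
$G$&Strata&Dimensions\\ \hline
$G_2$&$(A_1,G_2(a_1))$, $(A_1^*,G_2(a_1))$&$(6,10)$\\
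&$(\tilde A_1,\tilde A_1)$&$(8,8)$\\ \hline
$F_4$&$(A_1,F_4(a_3))$, $(A_1^*,F_4(a_3))$&$(16,40)$\\
&$(\tilde A_1,A_2+\tilde A_1)$, $(\tilde A_1,(A_2+\tilde A_1)^*)$&$(22,34)$\\
&$(A_1+\tilde A_1,A_1+\tilde A_1)$&$(28,28)$\\ \hline
$E_6$&$(A_1,A_4+A_1)$&$(22,62)$\\ \hline
$E_7$&$(A_1,A_4+A_2)$&$(34,106)$\\
&$(4A_1,4A_1)$&$(70,70)$\\ \hline
$E_8$&$(4A_1,4A_1)$&$(128,128)$\\ \hline
\end{tabular}
\medskip
\caption{The exceptional groups}\label{table E}
\end{table}

\begin{proof}[Proof of Corollary \ref{main cor}]
Parts (1) and (2) are read off from the tables and Theorem \ref{simpson}. For (3) we must
list the classes of dimension $128$ in $E_8$. A nontrivial semisimple class of dimension at
most $128$ has centralizer of type $E_7A_1$, $E_7T_1$ or $D_8$, and dimension $112$, $114$ or
$128$ respectively. A nontrivial unipotent class of $E_7A_1$ or $E_7T_1$ has dimension $2$ or
at least $34$. So the only classes of dimension $128$ are $4A_1$ and the class of involutions
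of type $D_8$.
\end{proof}

\end{document}
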